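# Every maximal singular curve over a finite field is a space curve of degree at most 2π + 9

Claude

*Autonomous unpublished manuscript*

**Abstract.** A curve over $\mathbb F_q$ is *maximal* if it attains the Aubry–Perret bound. Hilario, Salomão and Martins constructed maximal curves in $\mathbb P^3$ for $q$ odd, with geometric genus at most 3 and at most two nodes. We prove that every maximal curve, over every finite field, embeds in $\mathbb P^3$ over the ground field with degree at most $2\pi+9$, where $\pi$ is its arithmetic genus. For hyperelliptic normalizations of any genus in odd characteristic, we give a closed formula for any set of at most $q$ nodes. We also determine the gonality when slightly more than half of the possible nodes are present and $q$ is large relative to the genus. It is exactly $2q-2$ for hyperelliptic normalizations.

## 1. Introduction

Let $k=\mathbb F_q$ and $m=\lfloor2\sqrt q\rfloor$. Curves are projective and geometrically integral over $k$. Aubry and Perret [AP] proved that a curve $C$ of geometric genus $g$ and arithmetic genus $\pi$ satisfies
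$$\#C(k)\le q+1+gm+\pi-g .$$
The curve is *maximal* if equality holds.

Let $X$ be a smooth curve of genus $g$. Put $N_e=\#X(\mathbb F_{q^e})$, and let $B_2=(N_2-N_1)/2$ be the number of closed points of degree two. Given a set $S$ of $n$ such points, let $X_S$ be the curve obtained by replacing $\mathcal O_{X,P}$ with $k+\mathfrak m_P$ for each $P\in S$. It has $n$ rational non-split nodes, arithmetic genus $g+n$, and $N_1+n$ rational points.

### Previous results

* Aubry and Iezzi [AI, Theorem 4.2 and Proposition 5.2] showed that the maximal curves are exactly the curves $X_S$ with $X$ smooth and maximal; see also [HSM, Lemma 2.6]. Ballico [Ba] had treated the case $n=B_2$. These constructions are intrinsic and give no model in a fixed projective space.
* Fukasawa, Homma and Kim [FHK] gave a plane model for $X=\mathbb P^1$ and $n=B_2$.
* Hilario, Salomão and Martins [HSM] treat $X\colon y^2=f(x)$ with $q$ and $\deg f$ odd. Their main construction (Theorem 3.3) gives a curve in $\mathbb P^3$ with one or two nodes. For maximal $X$ it is maximal when $g=2,3$, and never otherwise. They do not know whether their two-node case can occur with $X$ maximal (Remark 3.13). They also give one-node models in $\mathbb P^3$ for $g=1$, and of degree $2g$ in $\mathbb P^g$ for $g\ge4$ (Theorems 3.4 and 3.5). The gonalities they compute are 2, 3 and 4.
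* Nguyen [Ng, Theorem 1.0.2] proved that a *smooth* curve embeds in $\mathbb P^3_k$ unless, in some degree, it has more closed points than $\mathbb P^3_k$. Gunther [Gu] proved that a nodal curve embeds in some smooth surface over $k$. Neither statement bounds a degree or places a nodal curve in $\mathbb P^3_k$.

The classical argument by general projection does not apply over a fixed finite field. Moreover, a maximal curve can have about $q^2/2$ rational points, while $\mathbb P^3(k)$ has only about $q^3$, so even keeping these points apart requires care.

### New results

**Theorem A.** *For every prime power $q$, every maximal curve over $k$ of arithmetic genus $\pi$ is $k$-isomorphic to a curve in $\mathbb P^3_k$ of degree at most $2\pi+9$.*

There is no restriction on the characteristic, the genus, the normalization or the set of nodes. The space $\mathbb P^3$ cannot be replaced by $\mathbb P^2$, since $\pi$ need not be a triangular number.

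**Theorem B.** *Let $q$ be odd and let $X\colon y^2=f(x)$ have genus $g\ge1$, where $f$ is squarefree and $f(0)$ is a nonzero square in $k$. Let $S$ be any set of $n$ affine closed points of degree two, with $1\le n\le q$. Let $n_0$ be the number of $P\in S$ with $x(P)\in k$.*

1. *The interpolation formula (5) below embeds $X_S$ in $\mathbb P^3_k$ with degree $g+2n+n_0+2$.*
2. *If $n=1$, $n_0=0$ and $g\ge4$, this degree $g+4$ is the least degree of any projective embedding of $X_S$.*

For $q$ odd, every maximal elliptic or hyperelliptic curve has such an equation in which all points of degree two are affine. Indeed $N_1\ge3g+4$, so we can put an unramified rational point over $x=0$ and another rational point over $x=\infty$.

Thus the one-node curves of [HSM] in $\mathbb P^g$ are realized in $\mathbb P^3$ with the least possible degree, $\pi+3$. Such maximal curves exist for every $g\ge4$ [HSM, Proposition 3.8], so the linear growth in Theorem A is necessary. We do not claim that the constants 2 and 9 are optimal.

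As in [HSM], the gonality $\operatorname{gon}(C)$ is the least degree of a torsion-free sheaf of rank one with two independent sections, all defined over $k$.

**Theorem C.** *Let $X$ be a smooth curve of genus $g$ and gonality $\gamma$ with $X(k)\ne\emptyset$. Suppose that*
$$q\ge64(g+1)\qquad\text{and}\qquad n\ge\tfrac14q^2+5(g+1)q .$$

1. *We have $\gamma\,(q+1-2\sqrt{gq}-2\gamma)\le\operatorname{gon}(X_S)\le\gamma q$.*
2. *If $X$ is hyperelliptic and $g\ge2$, then $\operatorname{gon}(X_S)=2q-2$.*
3. *If $X$ is a maximal elliptic curve, then $\operatorname{gon}(X_S)=2(q+1-m)$.*

*For odd $q$ the coefficient $\frac14$ is sharp: there is a set $S$ with $n\ge\frac14q^2-2(g+1)q$ and $\operatorname{gon}(X_S)\le\gamma(q+1)/2$.*

Sets $S$ of the required size exist, since Weil's bound and $N_1\le\gamma(q+1)\le(g+1)(q+1)$ give $B_2\ge\frac12q^2-2(g+1)q$. A maximal elliptic or hyperelliptic curve has $g\le(q+1)/m$, so for these curves the first hypothesis is automatic once $q\ge1200$.

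## 2. Preliminaries

We write $F$ for the $q$-Frobenius and $L(\cdot)$ for Riemann–Roch spaces over $k$.

**Lemma 1.** *Let $\Phi\colon X\to\mathbb P^3$ be a $k$-morphism with nowhere vanishing differential. Suppose that $\Phi$ identifies the two geometric points of each $P\in S$, that their tangent lines are distinct, and that $\Phi$ makes no other identification. Then $\Phi(X)\cong X_S$ over $k$.*

*Proof.* Away from $S$, the finite morphism $\Phi$ separates points and tangent vectors, so it is an isomorphism onto its image there. The point $\Phi(P)$ is rational and has two smooth branches with distinct tangents, so it is an ordinary node. Its local ring therefore has codimension one in $\mathcal O_{X,P}$. This ring is contained in $k+\mathfrak m_P$, so the two are equal. ∎

If $X$ is smooth and maximal, the numerator of its zeta function is $(1+mT+qT^2)^g$ (Serre; see [AI, Proposition 5.8]). Put $\kappa=m^2+m-2q$. Then
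$$N_1=q+1+gm,\qquad N_2=q^2+1-g(m^2-2q),\qquad 2B_2=q^2-q-g\kappa. \tag{1}$$
Since $m>2\sqrt q-1$, we have $\kappa>2(q-\sqrt q)$. So $B_2\ge0$ gives
$$g\le g_*:=\frac{q^2-q}{\kappa}<\frac{q+\sqrt q}{2}. \tag{2}$$

## 3. Proof of Theorem A

We place the nodes at distinct prescribed points of the plane at infinity. We then treat the affine part by an effective sieve, in the spirit of Poonen [Po] and Nguyen [Ng].

Write the curve as $X_S$ with $X$ maximal, and fix $O\in X(k)$. If $\pi\le1$, the system $|3O|$ embeds $X_S$ as a cubic. By (1), this covers $q=2$, and also $q=3$ with $g>0$. So we assume that $q\ge4$, or that $q=3$ and $g=0$.

### Step 1. A family of maps

By Riemann–Roch we may choose:

* for each $P\in S$, a function $\omega_P\in L(P+(2g-1)O)$ with a simple pole at $P$;
* functions $\xi$ and $\eta$ with pole divisors $(2g+9)O$ and $(2g+8)O$.

Since $n\le B_2<q^2$, we may also choose distinct labels $(a_P,b_P)\in k^2$ for $P\in S$.

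Let $V=L((2g+7)O)$. Again by Riemann–Roch, $V\otimes\bar k$ surjects onto the functions on any effective divisor of degree at most 8 that avoids $O$. Choose $v_1,v_2,v_3\in V$ independently and uniformly, and put
$$f_1=\xi+\sum_Pa_P\omega_P+v_1,\qquad f_2=\eta+\sum_P\omega_P+v_2,\qquad f_3=\sum_Pb_P\omega_P+v_3 .$$
Let $\Phi=(1:f_1:f_2:f_3)$. The plane at infinity pulls back to $(2g+9)O+\sum_{P\in S}P$, which has degree
$$D=2\pi+9 .$$
It suffices to show that $\Phi$ satisfies Lemma 1 with positive probability.

### Step 2. The points at infinity

We have $\Phi(O)=(0:1:0:0)$, and $f_2/f_1$ is a local parameter at $O$. For $P\in S$ we have $\Phi(P)=(0:a_P:1:b_P)$, and $1/f_2$ is a local parameter at $P$. These images are distinct, and $U=X\setminus(S\cup\{O\})$ maps into $\mathbb A^3$.

Affine coordinates centred at $\Phi(P)$ pull back to
$$f_2^{-1}\cdot(1,\ f_1-a_Pf_2,\ f_3-b_Pf_2),$$
and the entries of this vector are regular at $P$. So the two conjugate tangent lines coincide exactly when $(f_1-a_Pf_2)(P)$ and $(f_3-b_Pf_2)(P)$ both lie in $k$. Evaluation at $P$ maps $V$ onto $\mathbb F_{q^2}$. Conditioning on $v_2$, we see that this event has probability $q^{-2}$.

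### Step 3. Divisors of degree two on $U$

Let $z$ be an effective divisor of degree two on $U_{\bar k}$. If $z=Q+Q'$ with $Q\ne Q'$, put $\delta_z(v)=v(Q)-v(Q')$. If $z=2Q$, let $\delta_z(v)$ be the derivative of $v$ at $Q$ with respect to a local parameter. In both cases $\delta_z$ is defined up to a nonzero scalar.

Call $z$ *bad* if $\delta_z(f_i)=0$ for $i=1,2,3$. The map $\Phi|_U$ separates points and tangent vectors exactly when no $z$ is bad. Badness depends only on the Frobenius orbit of $z$.

Let $e(z)$ be the length of this orbit, and let $r(z)=\dim_k\delta_z(V)\ge1$. Each of the three conditions $\delta_z(f_i)=0$ has probability at most $q^{-r(z)}$, and they are independent.

For $v\in V$ we have $\delta_{Fz}(v)=\delta_z(v)^q$, up to a fixed scalar. By the Moore determinant, $\delta_z,\dots,\delta_{F^{r(z)-1}z}$ form a basis of the span of all the $\delta_{F^iz}$ on $V\otimes\bar k$. In particular $r(z)\le e(z)$.

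**Claim.** *If $r(z)\le3$, then either $e(z)=r(z)$, or $z=Q+FQ$ with $Q$ of degree $r(z)+1\in\{3,4\}$.*

*Proof.* Put $r=r(z)$. On $V\otimes\bar k$, the functional $\delta_{F^rz}$ is a linear combination of its $r$ predecessors. This relation involves only the divisor $z+Fz+\dots+F^rz$, which has degree at most 8. Hence it holds on all regular functions on $U_{\bar k}$, and so do its Frobenius conjugates. So $r$ is the rank of the family $(\delta_{F^iz})_i$ on all regular functions.

If $z=2Q$, this rank is $\deg Q=e(z)$. If $z=Q+Q'$ with $Q\ne Q'$, consider the graph whose edges are the $F^iz$. The rank is its number of vertices minus its number of components. There are two cases.

* Suppose $Q$ and $Q'$ are not conjugate, and have degrees $a\le b$. Then $r=a+b-\gcd(a,b)$. The bound $r\le3$ forces $a\mid b$, and so $r=b=e(z)$.
* Suppose $z=Q+F^jQ$, with $\deg Q=a$ and $1\le j\le a/2$. Then $r=a-\gcd(a,j)$. If $j=a/2$, then $r=a/2=e(z)$. Otherwise $r\ge2a/3$, so $a\in\{3,4\}$, $j=1$ and $r=a-1$. ∎

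Put $u_e=\#U(\mathbb F_{q^e})$. The number of $z$ fixed by $F^e$ is $M_e=(u_e^2+u_{2e})/2$. By the Claim, the numbers of orbits with $r=1,2,3$ are at most
$$M_1,\qquad \frac{M_2}2+\frac{u_3}3,\qquad \frac{M_3}3+\frac{u_4}4 .$$

### Step 4. Orbits with $r\ge4$

Fix $v_1$ and $v_2$. Under $(1:f_1:f_2)\colon X\to\mathbb P^2$, the only preimage of $(0:1:0)$ is $O$, and the differential is nonzero there. So this map is birational onto a plane curve of degree $D$.

A divisor $z$ with $\delta_z(f_1)=\delta_z(f_2)=0$ corresponds either to two branches through one point of this plane curve, or to a singular branch. Consider a point of multiplicity $\mu$ with $s$ branches, of which $s'$ are singular. Since $\mu\ge s+s'$, it accounts for at most $\binom s2+s'\le\binom\mu2$ such divisors.

By the genus formula, there are at most $(D-1)(D-2)/2$ such divisors in total. Those with $r\ge4$ form at most $(D-1)(D-2)/8$ orbits. On each of these orbits, $\delta_z(f_3)$ vanishes with probability at most $q^{-4}$.

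### Step 5. The total probability of failure

By Steps 2–4, the probability that $\Phi$ fails the hypotheses of Lemma 1 is at most $E_1+E_2$, where
$$E_1=\frac n{q^2}+\frac{M_1}{q^3}+\frac{(D-1)(D-2)}{8q^4},\qquad
E_2=\frac{M_2/2+u_3/3}{q^6}+\frac{M_3/3+u_4/4}{q^9}. \tag{3}$$

*The term $E_2$.* Since $m^2\ge2q$, (1) gives $u_2\le q^2$. By (2) we have $2g\le q^{3/2}$, so Weil's bound gives $u_e\le2q^e$ for $e\ge3$. Hence $M_2\le\frac32q^4$ and $M_3\le3q^6$. For $q\ge3$ this yields
$$E_2\le\frac3{4q^2}+\frac5{3q^3}+\frac1{2q^5}<0.15 .$$

*The term $E_1$.* We have $M_1=N_1(N_1-1)/2+B_2-n$ and $n\le B_2$. For real $t$ put $N(t)=q+1+mt$ and $B(t)=(q^2-q-\kappa t)/2$. Then $E_1\le\Theta(g)$, where
$$\Theta(t)=\frac{B(t)}{q^2}+\frac{N(t)(N(t)-1)}{2q^3}+\frac{(2t+2B(t)+8)(2t+2B(t)+7)}{8q^4}. \tag{4}$$
The function $\Theta$ is convex. To prove $\Theta(g)<0.85$, it therefore suffices to treat $t=0$ for $q\ge3$ and $t=g_*$ for $q\ge4$.

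At $t=0$ we have
$$\Theta(0)=\frac12+\frac1{2q^2}+\frac{(q^2-q+8)(q^2-q+7)}{8q^4}.$$
This is less than $0.84$ for $q=3$, and less than $0.73$ for $q\ge4$.

At $t=g_*$ the first term of (4) vanishes. For $q=4$ we have $g_*=1$, and the third term is $90/2048<0.05$. In general, by (2), the third term is at most $(q+\sqrt q+8)^2/(8q^4)$. This is less than $0.05$ for $q\ge5$, and less than $0.001$ for $q\ge25$.

For the second term, note that
$$\frac\kappa m=m+1-\frac{2q}m>\frac{2(q-\sqrt q)}{2\sqrt q-1}.$$
This gives $N(g_*)<q^{3/2}+\frac32q$ for $q\ge4$. So for $q\ge25$ the second term is less than $1.3^2/2=0.845$. For the remaining $q$ it is less than $0.8$, by the following table.

| $q$ | 4 | 5 | 7 | 8 | 9 | 11 | 13 | 16 | 17 | 19 | 23 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $m$ | 4 | 4 | 5 | 5 | 6 | 6 | 7 | 8 | 8 | 8 | 9 |
| $\kappa$ | 12 | 10 | 16 | 14 | 24 | 20 | 30 | 40 | 38 | 34 | 44 |
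| $\lceil N(g_*)\rceil$ | 9 | 14 | 22 | 29 | 28 | 45 | 51 | 65 | 76 | 101 | 128 |

Thus $E_1<0.85$ in all cases, and $E_1+E_2<1$. This proves Theorem A. ∎

The same estimates show that a proportion at least $3/8-o(1)$ of the triples $(v_1,v_2,v_3)$ succeed as $q\to\infty$, uniformly in the maximal curve.

## 4. Proof of Theorem B

### The formula

The construction extends the interpolation of [HSM, §3.1], which is a case of Mumford's representation of divisors on hyperelliptic curves.

Choose distinct labels $c_P\in k$ for $P\in S$. Let $\psi$ be the product of the distinct minimal polynomials of the $x(P)$ over $k$. The fibre over $x=0$ consists of two rational points $(0,\pm y_0)$, so $\psi(0)\ne0$. Let $\hat y\in k[[x]]$ be the expansion of $y$ at $P_0=(0,y_0)$. Put
$$j=g+n_0,\qquad \Pi=x^j\psi .$$

For each irreducible factor of $\psi$ choose a root $\alpha$. We impose the following conditions on $A,C_1,C_2\in k[x]$.

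**(i)** If $\alpha\notin k$ and exactly one point $P=(\alpha,\beta)$ of $S$ lies over $\alpha$:
$$A(\alpha)=c_P\alpha,\qquad C_1(\alpha)=c_P\alpha\beta,\qquad C_2(\alpha)=\alpha\beta .$$

**(ii)** If $\alpha\notin k$ and two points $P=(\alpha,\beta)$ and $P'=(\alpha,-\beta)$ of $S$ lie over $\alpha$:
$$A(\alpha)=\tfrac12(c_P+c_{P'})\alpha,\qquad C_1(\alpha)=\tfrac12(c_P-c_{P'})\alpha\beta,\qquad C_2(\alpha)=0 .$$

**(iii)** If $\alpha\in k$, so that $P=(\alpha,\beta)$ has $\beta\notin k$:
$$A\equiv c_Px+(x-\alpha)\pmod{(x-\alpha)^2},\qquad C_1(\alpha)=C_2(\alpha)=0 .$$

These conditions fix $A$ modulo a monic polynomial $\psi^*$ of degree $\deg\psi+n_0$. Let $A_0$ be the solution of smaller degree. Put $A=A_0+\lambda\psi^*$, where $\lambda\in k^\times$ is chosen so that $A(0)\ne0$. This is possible because $q\ge3$. Then $\deg\Pi=g+\deg A$.

Finally, let $C_1,C_2$ be the unique polynomials of degree less than $\deg\Pi$ that satisfy (i)–(iii) and
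$$C_1\equiv A\hat y,\qquad C_2\equiv x\hat y\pmod{x^j}.$$
The map is
$$\Psi=\bigl(\Pi:\ x\Pi:\ Ay+C_1:\ xy+C_2\bigr). \tag{5}$$

### Proof of part 1

Write $\Psi=(1:x:w_1:w_2)$, with $w_1=(Ay+C_1)/\Pi$ and $w_2=(xy+C_2)/\Pi$. We verify the hypotheses of Lemma 1.

*Points of $S$.* At each $P\in S$, the function $w_2$ has a simple pole and $w_1-c_Pw_2$ is regular. If $\beta\ne0$, then $\Pi$ has a simple zero at $P$, and this follows by substituting (i)–(iii) into the numerators. If $\beta=0$, we are in case (i). Then $y$ has order 1, $\Pi$ has order 2, and $C_1$, $C_2$, $A-c_Px$ have order at least 2, so the assertion holds again.

Thus $\Psi(P)=(0:0:c_P:1)$, and the differential is nonzero. The tangent direction is
$$\bigl(1,\ \alpha,\ (w_1-c_Pw_2)(P)\bigr).$$
In cases (i) and (ii) the second entry is not in $k$. In case (iii) the third entry lies in $\beta/\Pi'(\alpha)+k$, so it is not in $k$. Hence the two conjugate tangents are distinct.

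*The point $P_0$.* Modulo functions regular at $P_0$, we have $w_1\equiv2Ay/\Pi$ and $w_2\equiv2xy/\Pi$. So $w_1$ has a pole of order $j$, and $\Psi(P_0)=(0:0:1:0)$. The function $w_2/w_1$ is a local parameter if $j\ge2$, and $1/w_1$ is one if $j=1$.

*Other affine points.* The remaining zeros of $\Pi$ are $(0,-y_0)$ and the closed points $(\alpha,-\beta)$ in case (i) with $\beta\ne0$. The interpolation conditions make $w_1$ and $w_2$ regular there. So all affine points outside $S\cup\{P_0\}$ map into $\mathbb A^3$, and the image determines $x$.

Over a root of $\Pi$ there is at most one such point, and $x$ is unramified there. Over any other $a\in\bar k$, the function $w_2$ is linear in $y$ with coefficient $a/\Pi(a)\ne0$. So $x$ and $w_2$ separate points and tangent vectors.

*Points over $x=\infty$.* Here $x'=1/x$ and $y'=y/x^{g+1}$ are coordinates on a smooth affine plane chart. We have $\Psi=(x':1:w_1/x:w_2/x)$, where
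$$\frac{w_1}x=\frac{Ax^g}{\Pi}\,y'+\frac{C_1}{x\Pi},\qquad \frac{w_2}x=\frac{x^{g+1}}{\Pi}\,y'+\frac{C_2}{x\Pi}.$$
All four coefficients are regular at $x=\infty$, and $Ax^g/\Pi$ is a unit there. So $\Psi$ separates these points and their tangent vectors. Their images have the form $(0:1:*:*)$, so they differ from all previous images.

Lemma 1 now applies. The plane at infinity pulls back to $\operatorname{div}_\infty(x)+jP_0+\sum_{P\in S}P$, which has degree $g+2n+n_0+2$. ∎

### Proof of part 2

We work over $\bar k$. Recall the classical fact that the moving part of a complete special linear system on a hyperelliptic curve is a multiple of the $g^1_2$.

Suppose $X_S\subset\mathbb P^r$ is nondegenerate of degree $d\le g+3$, and let $H$ be a hyperplane divisor on $X$. Since $|H|$ is birational, it is nonspecial. Hence $2\le r\le d-g\le3$.

If $r=2$, then $d\ge g+2$, so $\pi=(d-1)(d-2)/2>g+1$. This is a contradiction.

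If $r=3$, then $d=g+3$. The planes through the node cut out a base-point-free system of dimension 2 and degree $g+1$, namely $|H-P|$. By Riemann–Roch this system is special, so it equals $2g^1_2$. Then $g=3$, again a contradiction. ∎

## 5. Proof of Theorem C

Put $h=g+1$ and fix $O\in X(k)$. Riemann–Roch gives $\gamma\le h\le q/64$.

For a nonconstant $\varphi\in k(X)$, let $\varepsilon(\varphi)$ be the number of $P\in S$ with $\varphi(P)\notin\mathbb P^1(k)$. By [HSM, Lemma 4.2 and Proposition 4.3],
$$\operatorname{gon}(X_S)=\min_\varphi\bigl(\deg\varphi+\varepsilon(\varphi)\bigr). \tag{6}$$
This holds in every characteristic. Indeed, a pencil of least degree is given by a sheaf $\mathcal O+\varphi\mathcal O$. At the node under $P$, this sheaf is invertible if $\varphi(P)\in\mathbb P^1(k)$, and has stalk $\mathcal O_{X,P}$ otherwise. So it is the direct image of a line bundle of degree $\deg\varphi$ on the partial normalization at $\varepsilon(\varphi)$ nodes.

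If $u\in k(X)$ has degree $\gamma$, then $u^q+u$ has degree $\gamma q$ and $\varepsilon=0$. This proves the upper bound in part 1.

From now on let $\varphi$ attain the minimum in (6). Write $d=\deg\varphi$ and $\varepsilon=\varepsilon(\varphi)$, so that $d+\varepsilon\le hq$. Identify $X$ with the graph $\Gamma=\{(Q,FQ)\}\subset X\times X$.

### Extension to a symmetric function

The next lemma uses the auxiliary functions of the Stepanov–Bombieri method [Bo].

**Lemma 2.** *There is a symmetric rational function $G\in k(X\times X)$, of degree at most $q/4$ in each variable, with $G|_\Gamma=\varphi$.*

*Proof.* Restriction to $\Gamma$ sends $\sum u_i\otimes v_i$ to $\sum u_iv_i^q$. It is injective on $L(a'O)\otimes L(b'O)$ whenever $a'<q$. To see this, take the $v_i$ with distinct pole orders at $O$. Then the nonzero terms $u_iv_i^q$ also have distinct pole orders.

Put $a=\lceil q/2\rceil+6h$, $b=\lfloor q/4\rfloor$ and $W=L(aO)\otimes L(bO)$. Then $a+b<q$ and $b+1-g\ge15q/64$. Consequently
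$$2\dim W\ge(q+10h)(b+1-g)>qb+q+hq\ge d+a+qb+1 .$$
So the linear map
$$W^2\to L\bigl(\operatorname{div}_\infty\varphi+(a+qb)O\bigr),\qquad (A,B)\mapsto A|_\Gamma-\varphi\,B|_\Gamma$$
has a nonzero kernel element $(A,B)$. By injectivity of restriction, $B|_\Gamma\ne0$. Thus $G=A/B$ restricts to $\varphi$, and it has degree at most $b$ in the second variable.

It remains to prove that $G$ is symmetric. Write $\varphi=s_1/s_0$, where $s_0,s_1$ are sections without common zeros of a line bundle of degree $d$. Let $A^t,B^t$ be obtained from $A,B$ by exchanging the two variables. Then
$$\sigma=s_0\,A^t|_\Gamma-s_1\,B^t|_\Gamma$$
is a section of a line bundle of degree $d+qa+b$.

Let $Q$ be a geometric point of some $P\in S$ with $\varphi(P)\in\mathbb P^1(k)$. Then $F^2Q=Q$ and $\varphi(FQ)=\varphi(Q)$. Evaluating the identity $s_0A|_\Gamma=s_1B|_\Gamma$ at $FQ$ therefore gives $\sigma(Q)=0$. There are $2(n-\varepsilon)$ such points $Q$. Since $d+2\varepsilon\le2hq$,
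$$d+qa+b+2\varepsilon\le\tfrac12q^2+8hq+\tfrac34q<2n .$$
So $\sigma$ has more zeros than its degree, and $\sigma=0$.

It follows that $AB^t-A^tB$ vanishes on $\Gamma$. This function lies in $L((a+b)O)^{\otimes2}$, and $a+b<q$. By injectivity it is zero, so $G$ is symmetric. ∎

### Proof of part 1

Let $Z$ and $Z_0$ be the polar and zero divisors of $G$, and let $c\le q/4$ be the degree of $G$ in either variable.

Since $G$ is symmetric and nonconstant, $\mathcal O(Z)$ has two independent sections on the generic fibre of the first projection. By semicontinuity the same holds on $\{O\}\times X$. Hence $c\ge\gamma$.

The divisors $Z$ and $Z_0$ have no common component, and neither contains $\Gamma$. The common part of their restrictions to $\Gamma$ has degree at most $\operatorname{length}(Z\cap Z_0)=Z^2$. Thus
$$d\ge\Gamma\cdot Z-Z^2,\qquad Z^2\ge0. \tag{7}$$
We have $\Gamma^2=q(2-2g)$. The Hodge index theorem (see [Ha, Exercises V.1.9–1.10]) therefore gives
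$$Z^2\le2c^2,\qquad\bigl(\Gamma\cdot Z-c(q+1)\bigr)^2\le2gq\,(2c^2-Z^2).$$
Combining these with (7), we obtain
$$d\ge\theta(c):=c\,(\tau-2c),\qquad\text{where }\ \tau=q+1-2\sqrt{gq}\ge\tfrac34q+1 .$$
If $c_0\le c$ and $c_0\le q/8$, then
$$\theta(c)-\theta(c_0)=(c-c_0)(\tau-2c-2c_0)\ge0 .$$
Taking $c_0=\gamma$ proves part 1. ∎

Taking $c_0=3$ shows that $c\ge3$ implies $d\ge3(\frac34q-5)>2q$. In parts 2 and 3 we have $\gamma=2$ and $d\le2q$, so **$c=2$** in both.

### Proof of part 2

Let $x\colon X\to\mathbb P^1$ be the hyperelliptic map. By uniqueness of the $g^1_2$, the function $G$ is invariant under the hyperelliptic involution in each variable. So $G\in k(x_1,x_2)$, with degree one in each $x_i$. Hence $\varphi=R(x)$, where $R(x)=G(x,x^q)$. Inequality (7), applied on $\mathbb P^1\times\mathbb P^1$, gives $\deg R\ge(q+1)-2$. Thus $d\ge2q-2$.

For the converse, we first find $\alpha\in\mathbb F_{q^2}\setminus k$ with no $\mathbb F_{q^2}$-point of $X$ above it. There are at most $2g+2$ branch points. If no such $\alpha$ existed, we would have
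$$N_2\ge2(q^2-q)-(2g+2)>q^2+1+2gq,$$
contradicting Weil's bound.

Let $\ell(x)=(x-\alpha)/(x-\alpha^q)$, and let $\ell^{-1}$ be the inverse Möbius transformation. Consider the Rédei function
$$R_\alpha(x)=\ell^{-1}\bigl(\ell(x)^{q-1}\bigr).$$
Conjugating the coefficients replaces $\ell$ by $1/\ell$, so $R_\alpha\in k(x)$. The map $\ell$ sends $\mathbb P^1(k)$ onto the $(q+1)$-th roots of unity. Hence $R_\alpha$ maps $\mathbb P^1(\mathbb F_{q^2})\setminus\{\alpha,\alpha^q\}$ into $\mathbb P^1(k)$.

No point of $S$ lies over $\alpha$ or $\alpha^q$. So the function $R_\alpha(x)$ on $X$ has degree $2q-2$ and $\varepsilon=0$. ∎

### Proof of part 3

Take $O$ as origin, and let $x$ be a Weierstrass coordinate. Frobenius has trace $-m$, so the isogeny $1+F$ has degree $q+1-m$. It maps $X(\mathbb F_{q^2})$ into $X(k)$. Hence $x\circ(1+F)$ has degree $2(q+1-m)$ and $\varepsilon=0$.

For the lower bound, note that $G$ descends to $\operatorname{Sym}^2X$, which is a $\mathbb P^1$-bundle over $X$ under the sum map. Its numerical divisor classes are generated by the section $\{O+Q:Q\in X\}$ and a fibre. These pull back to $H=O\times X+X\times O$ and to the antidiagonal $\Delta^-$.

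Since $c=2$, we have $Z\equiv iH+(2-i)\Delta^-$ for some integer $i$. Here $H^2=H\cdot\Delta^-=2$ and $(\Delta^-)^2=0$. As $\Delta^-$ is nef, $2i=Z\cdot\Delta^-\ge0$. Moreover $Z^2=8i-2i^2$, $\Gamma\cdot H=q+1$ and $\Gamma\cdot\Delta^-=q+1-m$. Since $m\ge8$, (7) gives
$$d\ge2(q+1-m)+i(m-8+2i)\ge2(q+1-m).\qquad∎$$

### Sharpness of the coefficient 1/4

Let $q$ be odd, and let $u\in k(X)$ have degree $\gamma$. Then $u$ is not a square in $\bar k(X)$. Otherwise $\frac12\operatorname{div}(u)$ would be principal over $k$ by Hilbert's Theorem 90, giving a function of degree $\gamma/2$.

So $v^2=u$ defines a geometrically irreducible double cover of $X$, of genus at most $2g-1+\gamma\le3g$. By Weil's bound it has at least $q^2+1-6gq$ points over $\mathbb F_{q^2}$. At their images in $X$, the function $u^{(q+1)/2}=v^{q+1}$ takes values in $\mathbb P^1(k)$.

Let $S$ consist of the closed points of degree two among these images. Since $N_1\le h(q+1)$,
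$$n\ge\frac{q^2+1-6gq}4-\frac{h(q+1)}2\ge\frac{q^2}4-2hq .$$
By (6), $\operatorname{gon}(X_S)\le\gamma(q+1)/2$. The lower bound in part 1 exceeds $0.7\,\gamma q$, so it fails for this $S$. This completes the proof of Theorem C. ∎
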